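\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\evr}{\mathrm{evr}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Earthmover on a transitive graph is in $L_1$ only near a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the families of finite vertex-transitive graphs over which the
transportation cost (Earthmover) metric embeds into $L_1$ with bounded
distortion. Each graph must lie within bounded distance of an isometric cycle or
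of a point, and this is equivalent to a bounded distortion embedding into random
trees. Nothing is assumed about degrees or volume growth. We also show that the
Earthmover metric over a finitely generated amenable group embeds into $L_1$ if
and only if the group is virtually cyclic. Over a net in a ball of radius
$R\ge d^2$ of any $d$-dimensional normed space, $d\ge 2$, the distortion is
$\Omega(\sqrt d\log R)$, which is sharp.
\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a metric space and let $\Prob_X$ be the set of finitely
supported probability measures on $X$. The transportation cost distance, or
Earthmover distance, between $\mu,\mu'\in\Prob_X$ is
$$
\tau(\mu,\mu')=\min\ \E\, d_X(Z,Z'),
$$
where the minimum is over pairs of random points $Z,Z'$ with laws $\mu,\mu'$. It
is widely used to compare images and other distributions. An embedding of
$(\Prob_X,\tau)$ into $L_1$ gives access to the nearest neighbor and streaming
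algorithms that are available for $L_1$~\cite{Cha02,IT03}, so one would like to
know which spaces $X$ allow such an embedding.

We write $c_1(Y)$ for the infimal bi-Lipschitz distortion of an embedding of a
metric space $Y$ into $L_1$. For finite $X$, the {\em stochastic tree
distortion} $\st(X)$ is the least $D$ for which there is a random tree metric
$d_T\ge d_X$ with $\E\, d_T\le Dd_X$. Charikar~\cite{Cha02} observed that
\begin{equation}\label{eq:charikar}
c_1(\Prob_X,\tau)\le \st(X),
\end{equation}
and $\st(X)=O(\log|X|)$ by~\cite{FRT04}. Lower bounds have been found for a
number of particular families. Khot and Naor~\cite{KN06} proved the bound
$\Omega(d)$ for the cube $\{0,1\}^d$. Naor and Schechtman~\cite{NS07}, building
on work of Kislyakov~\cite{Kis75}, proved the bound $\Omega(\sqrt{\log n})$ for
the $n$ by $n$ grid, and their method was extended to diamond graphs
in~\cite{BGS23}. Recently Gartland and Ostrovskii~\cite{GO26} obtained the sharp
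order $\log n$ for the planar grid, as well as sharp bounds for diamond and
Laakso graphs, and Gartland, Ostrovskii, Rabani and Young~\cite{GORY26} obtained
the sharp order $d\log n$ for the $d$-dimensional grid. The latter paper asks
whether there is any way to embed Earthmover metrics into $L_1$ that is
essentially different from~\eqref{eq:charikar}.

Cubes and discrete tori are vertex-transitive graphs. We show that the
obstruction found for them is present in {\em every} finite vertex-transitive
graph, with one obvious exception. Call a cycle $C$ in a connected graph $G$
{\em isometric} if distances along $C$ agree with distances in $G$. The
{\em width} $W(G)$ is the least $W\ge 0$ such that $G$ is contained in the
$W$-neighborhood of an isometric cycle or of a single vertex.

\begin{theorem}\label{thm:main}
Let $G$ be a finite connected vertex-transitive graph of width $W$, and let $q$
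be the number of orbits of its automorphism group on edges. Then
$$
\frac{\log(W+2)}{\log\big(2+\min\{q,\log (W+2)\}\big)}\lesssim
c_1(\Prob_G,\tau)\le \st(G)\le 6W+2.
$$
In particular, on any family of such graphs the quantities $c_1(\Prob_G,\tau)$,
$\st(G)$ and $W(G)$ are either all bounded or all unbounded.
\end{theorem}

Here and below $\lesssim$ and $\asymp$ hide universal constants only. The lower
bound is always $\Omega(\log W/\log\log W)$, and it is $\Omega(\log W)$ if $G$
has bounded degree or is edge-transitive. For edge-transitive graphs neither side
can be improved as a function of $W$: the torus $\Z_n^2$ attains the lower bound,
and by~\cite{KN06} the cube attains the upper bound. Theorem~\ref{thm:main}
applies to every Cayley graph of every finite group, and it shows that in this
class a bounded distortion embedding exists only when~\eqref{eq:charikar}
provides one.

There is also a version for infinite groups.

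\begin{theorem}[Amenable groups]\label{thm:amenable}
Let $\Gamma$ be a finitely generated amenable group with a word metric. Then
$(\Prob_\Gamma,\tau)$ embeds bi-Lipschitzly into $L_1$ if and only if $\Gamma$ is
virtually cyclic.
\end{theorem}

The case $\Gamma=\Z^2$ is the qualitative form of the theorem of~\cite{NS07}.
Theorem~\ref{thm:amenable} also covers many groups that do not contain $\Z^2$,
such as the solvable Baumslag--Solitar groups $BS(1,n)$, $n\ge 2$, and
Grigorchuk's group. Amenability cannot be omitted, since the Earthmover metric
over any hyperbolic group does embed into $L_1$~\cite{Gar24}.

Naor and Schechtman also asked how the distortion depends on $d$ for a general
norm on $\R^d$, and noted the lower bound $\Omega(d^{1/6})$. For a
$d$-dimensional normed space $X$ with unit ball $B_X$, let
$\evr(X)\in[1,\sqrt d]$ be the minimum of $(\vol(\mathcal E)/\vol(B_X))^{1/d}$
over ellipsoids $\mathcal E\supseteq B_X$.

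\begin{theorem}[General norms]\label{thm:norms}
Let $X$ be a normed space of dimension $d\ge2$, let $R\ge d^2$, and let
$\mathscr N$ be a maximal $1$-separated subset of $RB_X$. Then
$$
c_1(\Prob_{\mathscr N},\tau)\gtrsim \evr(X)\sqrt d\,\log R.
$$
If $X=\ell_p^d$, $1\le p\le\infty$, then
$c_1(\Prob_{\mathscr N},\tau)\asymp d^{\max\{1/2,1/p\}}\log R$.
\end{theorem}

We follow~\cite{GO26,GORY26} in testing an embedding on random signed measures at
many scales, and in summing the scales by a Sobolev inequality. In particular the
proof of Theorem~\ref{thm:norms} is a variant of the argument of~\cite{GORY26}.
Those papers use the topology of the plane, a recursive structure, or the
isoperimetric inequality of a grid. None of these is available in
Theorem~\ref{thm:main}, where the degree may be arbitrarily large compared with
the width, so that one cannot even average over the edges. Our Sobolev inequality
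(Proposition~\ref{prop:sobolev}) instead takes its main term along the translates
of a single geodesic, and the other directions enter with an arbitrarily small
coefficient. We do not settle the characterization problem for arbitrary metric
spaces; see Section~\ref{sec:open}.

\section{Preliminaries and notation}

Let $\M^0_X$ be the space of finitely supported signed measures on $X$ of total
mass zero. By Kantorovich duality, $\tau(\mu,\mu')=\|\mu-\mu'\|_\tau$, where
$$
\|\xi\|_\tau=\sup\Big\{\int u\,d\xi:\ u:X\to\R\ \text{is $1$-Lipschitz}\Big\},
\qquad \xi\in\M_X^0.
$$
We use the following reduction to linear maps, which is Lemma 3.1 of~\cite{NS07}
(see~\cite{GO26} for general finite spaces). If $X$ is finite and
$D\ge 3c_1(\Prob_X,\tau)$, then for some $n$ there is a linear map
$T:\M^0_X\to\ell_1^n$ with $\|\xi\|_\tau\le\|T\xi\|_1\le D\|\xi\|_\tau$.

Each coordinate of $T$ has the form $\xi\mapsto\int f\,d\xi$ for some
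$f:X\to\R$, and
$$
\Big|\int f\,d\xi\Big|\le\int_\R|\xi(\{f>t\})|\,dt,\qquad
|f(x)-f(y)|=\int_\R|\one_{\{f>t\}}(x)-\one_{\{f>t\}}(y)|\,dt.
$$
Hence there is a measure $\nu$ on the nonempty proper subsets of $X$ such that
for all $\xi\in\M^0_X$ and $x,y\in X$,
\begin{equation}\label{eq:cuts}
\|\xi\|_\tau\le\int|\xi(S)|\,d\nu(S)\qquad\text{and}\qquad
\int|\one_S(x)-\one_S(y)|\,d\nu(S)\le D\,d_X(x,y).
\end{equation}
This is the only property of an embedding that we need.

Graphs are connected and locally finite, and carry the path metric $d$. Closed
balls are denoted by $B(x,r)$. A {\em geodesic} is an isometric embedding
$\gamma$ of an interval of $\Z$, and we identify it with its image.

Suppose that a group $\Gamma$ acts transitively on a graph $G$ by automorphisms,
with finite stabilizers. Fix a vertex $o$ and write
$$
|g|=d(o,go),\qquad B_r=\{g\in\Gamma:\ |g|\le r\},\qquad V(r)=|B_r|.
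$$
Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Every $g$ with $|g|\ge1$ is a product
of $|g|$ elements of length one, so $B_1$ generates $\Gamma$. The number $V(r)$
is a fixed multiple of $|B(o,r)|$. For $S\subseteq\Gamma$ we have
$$
|S\triangle Sg|=\sum_{x\in\Gamma}|\one_S(x)-\one_S(xg)|,\qquad
|S\triangle Sgh|\le|S\triangle Sg|+|S\triangle Sh|.
$$

\section{Proof of Theorem~\ref{thm:main}}

The upper bound is simple. Let $C$ be a cycle or vertex as in the definition of
$W$. If $C$ is a cycle, delete a uniformly random edge from it; this stretches
distances in $C$ by a factor of at most $2$ in expectation. Join each
$x\notin C$ to a nearest vertex of $C$ by an edge of length $d(x,C)$. The
resulting tree metric dominates $d$, and for $x\neq y$,
$$
\E\, d_T(x,y)\le 2W+2\big(d(x,y)+2W\big)\le(6W+2)\,d(x,y).
$$

We turn to the lower bound. The first lemma says that, at each scale, the measure
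$\nu$ must give substantial weight to sets that cut few pairs at that scale.

\begin{lemma}[Random dipoles]\label{lem:dipoles}
Let $\nu$ satisfy~\eqref{eq:cuts} on a metric space $X$. Let $\Gamma$ be a
countable group, $\pi:\Gamma\to X$ a map, $a$ a random element of $\Gamma$ taking
finitely many values, and $r>0$. Assume that the preimage under $\pi$ of every
closed ball of radius $r$ has at most $V$ elements, and that for every
$x\in\Gamma$ we have $d_X(\pi(x),\pi(xa))\ge r$ with probability at least $3/4$.
For a finite set $F\subseteq \Gamma$ and $S\subseteq X$ put
$$
N^F(S)=\sum_{x\in F}\E\,|\one_S(\pi(x))-\one_S(\pi(xa))|.
$$
Then
$$
|F|\le\frac{16}{r}\int\min\Big\{N^F(S),\sqrt{N^F(S)V}\Big\}\,d\nu(S).
$$
\end{lemma}

\begin{proof}
Put $p=1/(4V)$. For $x\in F$ let $a_x$ be a copy of $a$, and let $\e_x$ take each
of the values $\pm1$ with probability $p/2$ and vanish otherwise. All these
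variables are independent. Define
$$
\xi=\sum_{x\in F}\e_x\big(\delta_{\pi(x)}-\delta_{\pi(xa_x)}\big).
$$
Call $x$ {\em isolated} if $\e_x\neq0$, if $d_X(\pi(x),\pi(xa_x))\ge r$, and if
for every $y\ne x$ with $\e_y\ne0$ both $\pi(y)$ and $\pi(ya_y)$ lie outside
$B(\pi(x),r)$. Right translations are bijections of $\Gamma$, so the last
condition fails with probability at most $2pV=1/2$. The three conditions are
independent, and therefore $x$ is isolated with probability at least $p/4$.

The images of distinct isolated points are more than $r$ apart, so the function
$$
u(z)=\sum_{x\ \mathrm{isolated}}\e_x\max\big\{r/2-d_X(\pi(x),z),\,0\big\}
$$
is $1$-Lipschitz. Each summand has integral $r/2$ with respect to $\xi$. Thus
$\E\|\xi\|_\tau\ge pr|F|/8$.

For a fixed set $S$, the variable $\xi(S)$ is a sum of independent symmetric
variables with values in $\{0,\pm1\}$, and the expected number of nonzero terms
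is $pN^F(S)$. The triangle inequality and the second moment give
$$
\E|\xi(S)|\le\min\Big\{pN^F(S),\sqrt{pN^F(S)}\Big\}\le
2p\min\Big\{N^F(S),\sqrt{N^F(S)V}\Big\}.
$$
Now apply the first inequality in~\eqref{eq:cuts}.
\end{proof}

The next two lemmas show that volume grows superlinearly at all scales below the
width. Say that a vertex-transitive graph {\em branches at scale}
$r\in\mathbb N$ if a sphere of radius $r$ contains three vertices whose mutual
distances exceed $r/10$. The use of three-legged configurations for this purpose
is modeled on Benjamini, Finucane and Tessera~\cite{BFT17}, and related
ring-like structure theorems appear in~\cite{DM11}. We need estimates that are
uniform in the degree, so we give the proofs.

\begin{lemma}[Graphs that do not branch]\label{lem:cycle}
Let $G$ be a vertex-transitive graph that does not branch at scale $r$. If $G$ is
finite then $W(G)<100r$. If $G$ is infinite then it is contained in the
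$(r/10)$-neighborhood of a bi-infinite geodesic.
\end{lemma}

\begin{proof}
We first claim that if a geodesic $\gamma$ is defined on $[t-3r,t+3r]$, then
\begin{equation}\label{eq:tube}
d(y,\gamma(t))\le r\quad\Longrightarrow\quad d(y,\gamma)\le r/10.
\end{equation}
Indeed, $d(y,\gamma(t+2r))\ge r$, so $d(y,\gamma(s))=r$ for some
$s\in[t,t+2r]$. The vertices $y$, $\gamma(s-r)$ and $\gamma(s+r)$ lie on one
sphere of radius $r$, and the last two are $2r$ apart. Hence $y$ is within $r/10$
of one of them.

Since $\lfloor r/10\rfloor+1\le r$, the conclusion of~\eqref{eq:tube} passes from
a vertex to its neighbors, as long as one stays away from the ends of $\gamma$.
An infinite vertex-transitive graph contains a bi-infinite geodesic, so the
second assertion follows.

Let $G$ be finite, with diameter $L$. As $W(G)\le L$, we may assume that
$L\ge100r$. Fix a geodesic $\gamma:\{0,\ldots,L\}\to G$, and put
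$h=\lfloor L/2\rfloor$ and $z=\gamma(h)$. By~\eqref{eq:tube} and induction on the
distance from $z$, every vertex of $B(z,30r)$ is within $r/10$ of $\gamma$.
Consequently,
\begin{equation}\label{eq:section}
y\in B(z,30r)\ \text{ and }\ d(\gamma(0),y)=h\quad\Longrightarrow\quad
d(y,z)\le r/5.
\end{equation}
Let $Z_0$ be the set of edges leaving $B(\gamma(0),h)$, and let $Z\subseteq Z_0$
consist of those whose inner endpoint is in $B(z,r)$. Call a closed walk
{\em odd} if it traverses edges of $Z$ an odd number of times.

There is an odd cycle. Otherwise $Z$ would be a cut, and it would separate
$\gamma(0)$ from $\gamma(L)$ because $\gamma$ has exactly one edge in $Z$. By
transitivity there is a vertex $z'$ with $d(z,z')=L$. One endpoint of $\gamma$
would be separated from $z'$ by $Z$. Every path between these two vertices would
then meet $B(z,r)$, and so would have length at least $(L-r)+(h-r)>L$, which is
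impossible.

Every odd cycle has length greater than $20r$. Indeed, a cycle of length at most
$20r$ that uses an edge of $Z$ lies in $B(z,30r)$. By~\eqref{eq:section} all of
its edges in $Z_0$ belong to $Z$, and their number is even because $Z_0$ is a
cut.

Let $C$ be a shortest odd cycle. If two of its vertices were joined by a path
shorter than both arcs of $C$, then this path and one of the arcs would form a
shorter odd closed walk, which would contain a shorter odd cycle. So $C$ is
isometric. Every vertex of $C$ is therefore the midpoint of a geodesic of length
$6r$ contained in $C$. By~\eqref{eq:tube} and connectivity, all of $G$ lies
within $r/10$ of $C$.
\end{proof}

\begin{lemma}[Branching forces superlinear growth]\label{lem:growth}
There are universal constants $c,\alpha\in(0,1)$ with the following property. If
$G$ branches at every scale $r\le2^k$, then the numbers $b_j=2^{-j}V(2^j)$
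satisfy
\begin{equation}\label{eq:growth}
b_j\ge c\,2^{\alpha(j-i)}\,b_i\qquad(0\le i\le j\le k).
\end{equation}
\end{lemma}

\begin{proof}
Write $v(s)=|B(o,s)|$. Fix an integer $1\le R\le2^k$ and a geodesic $\gamma$ of
length $R$, and let $T(s)$ be the number of vertices within distance $s$ of
$\gamma$. Packing and covering $\gamma$ by balls gives, for integers
$1\le s\le R$,
\begin{equation}\label{eq:T}
\frac{R}{3s}\,v(s)\le T(s)\le\frac{2R}{s}\,v(2s).
\end{equation}

Suppose that $r=200s\le R$. If $d(y,\gamma(t))=r$ and $d(y,\gamma(t'))\le3s$,
then $t'$ is within $3s$ of $t+r$ or of $t-r$. Two such vertices $y$ with the
same choice of sign are at distance at most $12s<r/10$. Since $G$ branches at
scale $r$, for every $t$ there is thus a vertex $y_t$ with $d(y_t,\gamma(t))=r$
and $d(y_t,\gamma)>3s$. As $t$ runs over the multiples of $3r$, the balls
$B(y_t,2s)$ are disjoint from each other and from the $s$-neighborhood of
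$\gamma$. Hence, by~\eqref{eq:T},
$$
T(202s)\ge T(s)+\frac{R}{600s}\,v(2s)\ge\Big(1+\frac1{1200}\Big)T(s).
$$
Iterating, we get $T(R)\gtrsim(R/s)^\alpha T(s)$ for all $s\le R$, with
$\alpha=\log_{202}(1+1/1200)$. Therefore
$v(2R)\ge T(R)\gtrsim(R/s)^{1+\alpha}v(s)$. For $i<j$ take $s=2^i$ and
$R=2^{j-1}$.
\end{proof}

For an integer $\rho\ge1$ define the boundary of $S\subseteq\Gamma$ at scale
$\rho$ by
$$
M_\rho(S)=\frac1{V(\rho)}\sum_{g\in B_\rho}|S\triangle Sg|
=\frac2{V(\rho)}\sum_{x\in S}|xB_\rho\setminus S|.
$$
For small sets, the following inequality is the averaging argument of Coulhon and
Saloff-Coste~\cite{CSC93}. For large sets we use the method of atoms, due to
Mader~\cite{Mad71} and developed by Hamidoune~\cite{Ham96}.

\begin{lemma}[Isoperimetry at a fixed scale]\label{lem:iso}
If $S\subseteq\Gamma$ is finite or has finite complement, then
$$
M_\rho(S)\ge\min\Big\{|S|,\ |\Gamma\setminus S|,\ \tfrac18V(\rho-1)\Big\}.
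$$
\end{lemma}

\begin{proof}
Write $M=M_\rho$, $B=B_\rho$, $V=V(\rho)$ and $v=V(\rho-1)\le V$. The function
$M$ is the cut function of a weighted graph, so it is submodular and invariant
under complements. It is also invariant under left translations. We may assume
that $S$ is finite. If $|S|\le V/2$ then $|xB\setminus S|\ge V/2$ for all $x$,
and so
\begin{equation}\label{eq:small}
|S|\le V/2\quad\Longrightarrow\quad M(S)\ge|S|.
\end{equation}
Call a finite set {\em admissible} if both it and its complement have at least
$v/2$ elements. By~\eqref{eq:small} it suffices to show that $M\ge v/8$ on
admissible sets.

Suppose not. Since $VM$ takes integer values, $M$ attains a minimum $\kappa<v/8$
on admissible sets. Let $A$ be a minimizer of least cardinality. Then
$|A|\le|\Gamma|/2$, and $|A|>V/2$ by~\eqref{eq:small}. Call $x\in A$ {\em good}
if $|xB\setminus A|\le V/4$. At most $2\kappa<|A|/2$ points of $A$ fail to be
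good. After a left translation we may assume that the identity is a good point
of $A$.

Let $x$ be good. Each of $A$ and $x^{-1}A$ contains three quarters of $B$, so
$|A\cap x^{-1}A|\ge V/2$. As $|A|\le|\Gamma|/2$, the complement of
$A\cup x^{-1}A$ also has at least $V/2$ elements. Thus the intersection and the
union are both admissible, and by submodularity both are minimizers. The
minimality of $|A|$ gives $x^{-1}A=A$.

So the subgroup $H=\{x:\ xA=A\}$ contains all the good points, and $|H|>|A|/2$.
Since $A$ is a union of cosets of $H$ and contains the identity, $A=H$. In
particular $H\ne\Gamma$, so there is $s\in B_1\setminus H$. For every
$g\in B_{\rho-1}$ at least one of $g$ and $gs$ lies in $B\setminus H$, whence
$|B\setminus H|\ge v/2$. But then
$\kappa=\frac2V|H|\,|B\setminus H|\ge v/2$, a contradiction.
\end{proof}

We can now state the Sobolev inequality. Assume that $G$ branches at every scale
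$r\le2^k$, where $k\ge1$. Choose $g_0,\ldots,g_{2^k}\in\Gamma$ such that
$g_0o,\ldots,g_{2^k}o$ is a geodesic. For $0\le j\le k$ define a random element
$a_j$ and a set function $N_j$ by
$$
a_j=g_{(i-1)2^j}^{-1}\,g_{i2^j}\quad\text{with $i$ uniform in }
\{1,\ldots,2^{k-j}\},\qquad N_j(S)=\E\,|S\triangle Sa_j|.
$$
Then $|a_j|=2^j$, and by subadditivity
\begin{equation}\label{eq:subadd}
N_j(S)\le2^jN_0(S).
\end{equation}

\begin{prop}[Sobolev inequality along one geodesic]\label{prop:sobolev}
There is a universal constant $C$ such that for every $\e\in(0,1/2]$ and every
$S\subseteq\Gamma$ that is finite or has finite complement,
$$
\sum_{j=1}^k\frac1{2^j}\min\Big\{N_j(S),\sqrt{N_j(S)V(2^j)}\Big\}\le
C\log(1/\e)\,N_0(S)+\e\max_{1\le i\le k}\frac{M_{2^i}(S)}{2^i}.
$$
\end{prop}

\begin{proof}
We omit $S$ from the notation. Let $\sigma_j$ be the $j$th summand on the left
and $Q$ the maximum on the right. By~\eqref{eq:subadd},
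\begin{equation}\label{eq:term}
\sigma_j\le\min\big\{N_0,\sqrt{N_0b_j}\big\}.
\end{equation}
Let $\ell$ be the least index in $\{0,\ldots,k\}$ with $b_\ell\ge N_0$, and put
$\ell=k+1$ if there is none. For $j<\ell$, \eqref{eq:growth} gives
$b_j\le c^{-1}2^{-\alpha(\ell-1-j)}N_0$. It follows from~\eqref{eq:term} that for
every integer $m\ge1$,
\begin{equation}\label{eq:low}
\sum_{j\le\ell+m}\sigma_j\lesssim mN_0.
\end{equation}

Now let $j=\ell+t\le k$ with $t>m$. Put $\beta=\alpha/4$ and
$i=j-\lfloor\beta t\rfloor$, so that $\ell<i\le k$. By~\eqref{eq:growth}
and~\eqref{eq:subadd},
$$
V(2^i-1)\ge2^{i-1}b_{i-1}\ge c\,2^{j-\beta t-1}\,2^{\alpha(t-\beta t-1)}N_0
\ge\frac c4\,2^{\alpha t/2}N_j.
$$
This is at least $4N_j$ once $m$ exceeds a universal constant. Also
$N_j\le2\min\{|S|,|\Gamma\setminus S|\}$. Lemma~\ref{lem:iso} therefore gives
$M_{2^i}\ge N_j/2$, and so
$$
\sigma_j\le2^{-j}N_j\le2^{1+i-j}Q\le4\cdot2^{-\beta t}Q.
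$$
If $m$ is a large enough multiple of $\log(1/\e)$, the sum of these terms over
$t>m$ is at most $\e Q$. Together with~\eqref{eq:low} this proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $W\ge200$. Let $k=\lfloor\log_2(W/100)\rfloor$. By
Lemma~\ref{lem:cycle}, $G$ branches at every scale $r\le2^k$. Let $\Gamma$ be the
automorphism group of $G$, let $\pi(g)=go$, and let $\nu$
satisfy~\eqref{eq:cuts} with $D=3c_1(\Prob_G,\tau)$. We identify subsets of $G$
with their preimages under $\pi$, and we put $\bar\nu=\nu/|\Gamma|$.
Lemma~\ref{lem:dipoles}, with $F=\Gamma$ and $a=a_j$, gives
\begin{equation}\label{eq:A}
\int\frac1{2^j}\min\Big\{N_j(S),\sqrt{N_j(S)V(2^j)}\Big\}\,d\bar\nu(S)
\ge\frac1{16}\qquad(1\le j\le k).
\end{equation}
The second inequality in~\eqref{eq:cuts} gives
\begin{equation}\label{eq:B}
\int|S\triangle Sg|\,d\bar\nu(S)\le D|g|\qquad(g\in\Gamma).
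\end{equation}
Hence $\int N_0\,d\bar\nu\le D$. Let $Q(S)=\max_{i}2^{-i}M_{2^i}(S)$ as above.
Bounding the maximum by the sum, we also get $\int Q\,d\bar\nu\le kD$.

For a second bound on $Q$, let $\{o,s_1o\},\ldots,\{o,s_qo\}$ represent the
orbits of edges, and let $K$ be the stabilizer of $o$. Every element $s$ of
length one lies in $Ks_l^{\pm1}K$ for some $l$. Our sets satisfy $SK=S$, so
$|S\triangle Ss|=|S\triangle Ss_l|$ for such $s$. Therefore
$|S\triangle Sg|\le|g|\sum_{l=1}^q|S\triangle Ss_l|$ for all $g$, and
$\int Q\,d\bar\nu\le qD$.

Put $n=\min\{k,q\}$. Summing~\eqref{eq:A} over $j$ and applying
Proposition~\ref{prop:sobolev} with $\e=1/(1+n)$, we obtain
\begin{equation}\label{eq:final}
\frac k{16}\le CD\log(1+n)+D.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Amenable groups}

In this section we prove Theorem~\ref{thm:amenable}. The argument above applies
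once we have a substitute for the normalized measure $\nu/|\Gamma|$. We construct
one by averaging and by the mass transport principle (see Chapter 8
of~\cite{LP16}).

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
A virtually cyclic group is either finite or within bounded distance of a
bi-infinite geodesic. In both cases it is bi-Lipschitz equivalent to a tree, and
the Earthmover metric over a tree embeds isometrically into $L_1$~\cite{Cha02}.

Now let $\Gamma$ be amenable and not virtually cyclic, and let $G$ be its Cayley
graph, with $o$ the identity element $e$. A group with two ends is virtually
cyclic, and a group with infinitely many ends contains a nonabelian free
group~\cite{Sta71}. So $G$ has one end, that is, a set with finite edge boundary
is finite or has finite complement. By Lemma~\ref{lem:cycle}, $G$ branches at
every scale. Assume for the sake of contradiction that
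$D=3c_1(\Prob_\Gamma,\tau)<\infty$.

Let $\Omega$ be the locally compact space of nonempty proper subsets of $\Gamma$,
with the product topology. It is covered by the compact open sets
$\{S:\ \one_S(x)\ne\one_S(y)\}$, and the integrands in~\eqref{eq:cuts} are
continuous with compact support. So the Radon measures on $\Omega$
satisfying~\eqref{eq:cuts} form a vaguely compact convex set, invariant under
left translations. It is nonempty, as one sees by taking a vague limit of
measures that satisfy~\eqref{eq:cuts} on larger and larger balls. By amenability
it contains an invariant measure $\nu$.

For a random element $a$ taking finitely many values, put
$$
n_a(S,x)=\E|\one_S(x)-\one_S(xa)|,\qquad N_a(S)=\sum_{x\in\Gamma}n_a(S,x).
$$
Note that $n_a(yS,yx)=n_a(S,x)$. If $b$ is another such element and $\phi\ge0$ is
an invariant Borel function on $\Omega$, then
\begin{equation}\label{eq:mtp}
\int\phi(S)\,N_b(S)\,n_a(S,e)\,d\nu(S)=\int\phi(S)\,N_a(S)\,n_b(S,e)\,d\nu(S).
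\end{equation}
To see this, expand $N_b$ as a sum over $x$ and replace $S$ by $xS$ in the term
indexed by $x$. Taking $\phi=\one_{\{0<N_a<\infty\}}/N_a$ makes the right-hand
side of~\eqref{eq:mtp} finite. It follows that for $\nu$-almost every $S$,
\begin{equation}\label{eq:finite}
n_a(S,e)>0\ \text{ and }\ N_a(S)<\infty\quad\Longrightarrow\quad
N_b(S)<\infty.
\end{equation}

Fix $k$, let $a_0,\ldots,a_k$ be as before, and write $n_j=n_{a_j}$, so that
$N_j=N_{a_j}$. Define
$$
d\bar\nu(S)=\one_{\{0<N_0(S)<\infty\}}\,\frac{n_0(S,e)}{N_0(S)}\,d\nu(S).
$$
Then~\eqref{eq:mtp} with $a=a_0$ and $b=g$ gives~\eqref{eq:B}. In particular
$\bar\nu$-almost every set has finite edge boundary, so
Proposition~\ref{prop:sobolev} applies to it.

To prove~\eqref{eq:A}, put $\psi(t)=\min\{1,\sqrt{V(2^j)/t}\}$, with $\psi(0)=1$
and $\psi(\infty)=0$. By Lemma~\ref{lem:dipoles} with $a=a_j$, and by invariance,
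every nonempty finite $F\subseteq\Gamma$ satisfies
$$
\frac{2^j}{16}\le\frac1{|F|}\sum_{x\in F}\int n_j(S,x)\,\psi\big(N^F(S)\big)\,
d\nu(S)=\frac1{|F|}\sum_{x\in F}\int n_j(S,e)\,\psi\big(N^{x^{-1}F}(S)\big)\,
d\nu(S).
$$
Let $F$ run through a F{\o}lner sequence. For each $R$, the proportion of
$x\in F$ with $x^{-1}F\supseteq B_R$ tends to one. The function $\psi$ is bounded
and nonincreasing, so letting $R\to\infty$ and using dominated convergence we get
$$
\frac{2^j}{16}\le\int n_j(S,e)\,\psi\big(N_j(S)\big)\,d\nu(S).
$$
By~\eqref{eq:subadd} and~\eqref{eq:finite}, the last integrand vanishes almost
everywhere outside $\{0<N_0<\infty\}$. Apply~\eqref{eq:mtp} with $a=a_j$, $b=a_0$
and $\phi=\one_{\{0<N_0<\infty\}}\psi(N_j)/N_0$. It shows that the last integral
equals $\int N_j\psi(N_j)\,d\bar\nu$, which proves~\eqref{eq:A}.

We conclude as before that~\eqref{eq:final} holds with $n=k$. This is false for
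large $k$.
\end{proof}

\section{General norms}

In this section we prove Theorem~\ref{thm:norms}. We use the edge-isoperimetric
inequality of Bollob\'as and Leader~\cite{BL91}. It states that a subset of the
grid $\{1,\ldots,n\}^d$ with $s\le n^d/2$ elements has at least
$\min_{1\le t\le d}t\,s^{1-1/t}n^{d/t-1}$ boundary edges. The torus $\Z_n^d$
contains this grid as a spanning subgraph. So if $S\subseteq\Z_n^d$ and
$s=\min\{|S|,n^d-|S|\}$, then the edge boundary of $S$ satisfies
\begin{equation}\label{eq:BL}
|\partial S|\ge \frac sn,\qquad\text{and}\qquad
|\partial S|\ge d\,s^{1-1/d}\quad\text{if } s\le(n/e)^d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
We may assume that $R$ is larger than a universal constant. If $d=2$ then
$\mathscr N$ contains a bi-Lipschitz copy of a planar grid of side $\Omega(R)$,
and the lower bound is that of~\cite{GO26}. So let $d\ge3$, and write
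$\sigma=\evr(X)\sqrt d$.

Apply the Dvoretzky--Rogers lemma~\cite{DR50} to the minimal ellipsoid containing
$B_X$. It gives $d$ unit vectors of $X$ whose determinant, in the Euclidean
structure of this ellipsoid, is at least $\sqrt{d!/d^d}\ge e^{-d/2}$. We use them
as the standard basis $e_1,\ldots,e_d$ of $\R^d$. Then $\|e_i\|_X=1$ and
$\vol(B_X)^{1/d}\lesssim1/\sigma$.

Let $n=2\lfloor R/d\rfloor$ and $\Gamma=\Z_n^d$. For $x\in\Gamma$ let $\pi(x)$ be
a point of $\mathscr N$ within distance $1$ of $\sum_i|x_i|e_i\in RB_X$, where
$|x_i|$ is the distance from $0$ in $\Z_n$. Neighbors in $\Gamma$ are mapped to
points at distance at most $3$. A unit cube has $X$-radius at most $d/2$, so for
$r\ge d$ the preimage of a ball of radius $r$ has at most
$$
2^d\,\vol\big((r+1+d/2)B_X\big)\le V_r:=(C_1r/\sigma)^d
$$
elements, where $C_1$ is a universal constant. Let $\mathscr R$ be the set of
powers of two in $[d,\ \sigma n/(4eC_1)]$. Since
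$\sigma n/d\gtrsim R/d^{3/2}\ge R^{1/4}$, we have $|\mathscr R|\gtrsim\log R$.

Let $\nu$ satisfy~\eqref{eq:cuts} on $\mathscr N$ with
$D=3c_1(\Prob_{\mathscr N},\tau)$, and identify subsets of $\mathscr N$ with
their preimages. For $r\in\mathscr R$ we have $V_r\le n^d/4$, so
Lemma~\ref{lem:dipoles} applies with $F=\Gamma$ and $a$ uniform on $\Gamma$. Here
$N^F(S)\le2s$, with $s$ as in~\eqref{eq:BL}. Thus
$$
|\mathscr R|\,n^d\le16\int\Sigma(S)\,d\nu(S),\qquad\text{where}\qquad
\Sigma(S)=\sum_{r\in\mathscr R}\frac1r\min\big\{2s,\sqrt{2sV_r}\big\}.
$$
For $s>0$ define $r_0$ by $V_{r_0}=2s$. Then
$$
\Sigma(S)=\frac{2s}{r_0}\sum_{r\in\mathscr R}
\min\Big\{\frac{r_0}r,\Big(\frac r{r_0}\Big)^{d/2-1}\Big\}
\lesssim\frac s{r_0}\lesssim\frac{s^{1-1/d}}\sigma.
$$
If $s>(n/e)^d$ then $r\le r_0/4$ for all $r\in\mathscr R$, and we get the better
bound $\Sigma(S)\lesssim2^{-d}s/(\sigma n)$. In both cases~\eqref{eq:BL} gives
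$\Sigma(S)\lesssim|\partial S|/(d\sigma)$. By~\eqref{eq:cuts} we have
$\int|\partial S|\,d\nu(S)\le3Ddn^d$, and so
$D\gtrsim\sigma|\mathscr R|\gtrsim\sigma\log R$.

For $X=\ell_p^d$ we have $\sigma\asymp d^{\max\{1/2,1/p\}}$. For every
$\Delta>0$, finite subsets of $\ell_p^d$ have random partitions into sets of
diameter at most $\Delta$ that separate $x$ from $y$ with probability
$O(\sigma\|x-y\|_p/\Delta)$. This is proved in~\cite{CCGGP98} for $p\le2$ and
in~\cite{Nao24} for $p>2$. Bartal's construction~\cite{Bar96} then gives
$\st(\mathscr N)\lesssim\sigma\log R$, and the upper bound follows
from~\eqref{eq:charikar}.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

We end with some questions that our arguments leave open.

\begin{enumerate}
\item Is $\st(X)$ bounded by a function of $c_1(\Prob_X,\tau)$ for every finite
metric space $X$? We do not know this even for Cayley graphs with weighted
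generators. Lemmas~\ref{lem:cycle} and~\ref{lem:growth} use the fact that every
point lies on a long geodesic with short steps.

\item Can the denominator in Theorem~\ref{thm:main} be removed? It comes from
bounding the maximum in Proposition~\ref{prop:sobolev} by a sum. Such a loss
could be real only if the graph branches along different orbits of edges at
different scales.

\item For which finitely generated groups does $(\Prob_\Gamma,\tau)$ embed into
$L_1$? Hyperbolic groups have this property~\cite{Gar24}. By
Theorem~\ref{thm:amenable}, in a group with this property every undistorted
finitely generated amenable subgroup is virtually cyclic. We do not know whether
a finitely presented group with this property must be hyperbolic.

\item It would be interesting to determine the order of
$c_1(\Prob_{\mathscr N},\tau)$ in Theorem~\ref{thm:norms} for every norm, and for
radii $R<d^2$.
\end{enumerate}

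\end{document}
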